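\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp gap conditions for fully nonlinear equations]{Sharp gap conditions for Lipschitz regularity of fully nonlinear elliptic equations with $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35D40, 35J15, 35J25}
\keywords{Fully nonlinear elliptic equations, $(p,q)$-growth, Lipschitz regularity, double phase problems, counterexamples}

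\begin{abstract}
We determine, in every dimension, the gap $q-p$ for which viscosity solutions of fully nonlinear equations with $(p,q)$-growth and $\alpha$-H\"older dependence on $x$ are Lipschitz continuous.
For $n\geq3$ the condition is $q-p\leq\alpha$ for continuous solutions and $q-p<\alpha/(1-\beta)$ for $C^\beta$ solutions. Outside these ranges we construct non-Lipschitz solutions of the double phase equation.
For $n=2$ the sharp conditions are the same with $\alpha$ replaced by $1$, and no regularity in $x$ is needed.
We also prove global estimates in $C^{1,\alpha}$ domains.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns viscosity solutions of
\begin{align}\label{PDE}
F(D^2u,Du,x)=f(x,Du)\quad\text{in }\Omega\subset\R^n,\qquad n\geq2,
\end{align}
where the ellipticity of $F(\cdot,z,x)$ lies between $|z|^p$ and $|z|^q$ for large $|z|$. The main model is the double phase equation
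\begin{align}\label{dp}
|Du|^pG_1(D^2u)+a(x)|Du|^qG_2(D^2u)=f(x),\qquad 0\leq a\in C^\alpha,
\end{align}
with uniformly elliptic $G_1$ and $G_2$. We ask exactly how large $q-p$ may be if all solutions are to be Lipschitz continuous.

In the variational theory of $(p,q)$-growth, which goes back to Marcellini \cite{Mar}, this question is well understood for the functional $\int|Dw|^p+a(x)|Dw|^q\,dx$. Bounded minimizers are regular if $q-p\leq\alpha$ \cite{CM}, and $C^\beta$ minimizers are regular if $q-p<\alpha/(1-\beta)$ \cite{BCM}. Counterexamples for large gaps are given in \cite{ELM,BDS}.

The non-divergence equation \eqref{PDE} was studied by Byun and Kim \cite{BK}; see \cite{BK2,BK3} for their later work on anisotropic equations. They proved interior Lipschitz estimates under the conditions
\begin{align}\label{old}
q-p<\alpha\quad\text{if }u\in L^\infty,\qquad
q-p<\min\Big\{1+\frac{\beta}{2(1-\beta)},\frac{\alpha}{1-\beta}\Big\}\quad\text{if }u\in C^\beta.
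\end{align}
For $C^{1,1}$ domains and boundary data they proved global estimates under $q-p<\alpha$ and $q-p<\alpha/(1-\beta)$, respectively. They also pointed out that no counterexamples were available for this class. Here we enlarge both ranges in \eqref{old} and show that the new ranges cannot be enlarged further.

Fix real numbers $p\leq q$, $0<\alpha\leq\tau\leq1$, $0<\lambda\leq\Lambda$ and $C_0\geq1$. Let $\M^\pm_z:=\M^\pm_{\lambda|z|^p,\Lambda|z|^q}$ be the Pucci operators. The functions $F$ and $f$ are taken to be continuous for $|z|\geq C_0$. Our assumptions, for $x,y\in\Omega$, $M,N\in S(n)$ and $|z|,|w|\geq C_0$, are the following.
\begin{description}
\item[(A1)] $\M^-_z(N)\leq F(M+N,z,x)-F(M,z,x)\leq\M^+_z(N)$.
\item[(A2)] $|F(M,z,x)-F(M,w,x)|\leq\Lambda|z-w|^\tau|z|^{q-\tau}(\norm M+1)$ if $|z-w|\leq|z|/2$.
\item[(A3)] $|F(M,z,x)-F(M,z,y)|\leq\Lambda|x-y|^\alpha|z|^q(\norm M+1)$.
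\item[(A4)] $F(0,z,x)=0$ and $|f(x,z)|\leq\Lambda|z|^{q+1}$.
\end{description}
Up to the values of the constants, the hypotheses of \cite{BK} are the case $\tau=1$, $p>-1$. For $0\leq\beta\leq1$ we write
\[
[u]_{\beta;E}=\sup_{x\neq y\in E}\frac{|u(x)-u(y)|}{|x-y|^\beta},
\]
so that $[u]_{0;E}$ is the oscillation and $[u]_{1;E}$ is the Lipschitz constant. Constants $C,c>0$ depend only on $n$, $\lambda$, $\Lambda$, $C_0$ and the exponents, unless we say otherwise.

We begin with the interior result.

\begin{thm}\label{Main1}
Let $u\in C(B_1)$ be a viscosity solution of \eqref{PDE} in $B_1$ under {\rm(A1)--(A4)}. Let $0\leq\beta<1$ and suppose $K:=1+[u]_{\beta;B_1}<\infty$.
\begin{enumerate}
\item[(i)] If $q-p<\frac{\alpha}{1-\beta}$, then
\[
[u]_{1;B_{1/2}}\leq CK^{\frac{\alpha}{\alpha-(q-p)(1-\beta)}}.
\]
\item[(ii)] If $q-p=\frac{\alpha}{1-\beta}$ and $|u(x)-u(y)|\leq\omega(|x-y|)|x-y|^\beta$ with $\omega(0+)=0$, then $u\in\Lip(B_{1/2})$, with a bound depending also on $K$ and $\omega$.
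\item[(iii)] If $\beta=0$ and $q-p=\alpha<\tau$, then $[u]_{1;B_{1/2}}\leq e^{CK}$.
\end{enumerate}
In particular, if $q-p\leq\alpha$, every continuous viscosity solution is locally Lipschitz.
\end{thm}

For $n\geq3$ these conditions are sharp, already for the model \eqref{dp} with $f=0$.

\begin{thm}\label{Main2}
Let $n\geq3$, $0<\beta<1$ and $q-p\geq\frac{\alpha}{1-\beta}$. There are $\Lambda_0>1$, a function $0\leq a\in C^\alpha(\overline{B_1})$ and a viscosity solution $u\in C^\beta(\overline{B_1})\cap C^\infty(\overline{B_1}\setminus\{0\})$ of
\begin{align}\label{dpex}
|Du|^p\M^+_{1,\Lambda_0}(D^2u)+a(x)|Du|^q\M^-_{1,\Lambda_0}(D^2u)=0\quad\text{in }B_1
\end{align}
which is not $C^{\beta'}$ near the origin for any $\beta'>\beta$. In particular, non-Lipschitz continuous solutions exist whenever $q-p>\alpha$.
\end{thm}

In the plane the answer is different, and neither (A2) nor (A3) plays a role. To separate the effects of $F$ and $f$, we introduce for $\sigma\geq0$ the condition
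\begin{description}
\item[(A4)$_\sigma$] $F(0,z,x)=0$ and $|f(x,z)|\leq\Lambda|z|^{p+1+\sigma}$.
\end{description}
For $\sigma=q-p$ this is (A4).

\begin{thm}\label{Main3}
Let $n=2$ and $s:=\max\{\sigma,\frac{q-p}{2}\}$. Let $u\in C(B_1)$ be a viscosity solution of \eqref{PDE} in $B_1$ under {\rm(A1)} and {\rm(A4)}$_\sigma$. Let $0\leq\beta<1$ and suppose $K:=1+[u]_{\beta;B_1}<\infty$.
\begin{enumerate}
\item[(i)] If $s<\frac1{1-\beta}$, then $[u]_{1;B_{1/2}}\leq CK^{\frac{1}{1-s(1-\beta)}}$.
\item[(ii)] If $s=\frac1{1-\beta}$ and $|u(x)-u(y)|\leq\omega(|x-y|)|x-y|^\beta$ with $\omega(0+)=0$, then $u\in\Lip(B_{1/2})$.
\item[(iii)] If $\beta=0$ and $s=1$, then $[u]_{1;B_{1/2}}\leq e^{CK^2}$.
\end{enumerate}
Conversely, if $0<\beta<1$ and $s\geq\frac1{1-\beta}$, some equation satisfying {\rm(A1)--(A3)} with $\alpha=\tau=1$ and {\rm(A4)}$_\sigma$ has a solution in $C^\beta(B_1)$ which is not locally Lipschitz.
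\end{thm}

Together, these theorems give a complete classification. All solutions of all equations satisfying (A1)--(A4) are locally Lipschitz if and only if the following condition holds:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 &u\text{ continuous}&u\in C^\beta,\ 0<\beta<1\\ \hline
n\geq3& q-p\leq\alpha& q-p<\alpha/(1-\beta)\\
n=2& q-p\leq1& q-p<1/(1-\beta)
\end{array}
\]
For $n=2$ and $f=0$, the sharp conditions are $q-p\leq2$ and $q-p<2/(1-\beta)$.

Our global result includes the endpoint $q-p=\alpha$ and needs only $C^{1,\alpha}$ data.

\begin{thm}\label{Main4}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain and $g\in C^{1,\alpha}(\partial\Omega)$. Let $u\in C(\overline\Omega)$ be a viscosity solution of \eqref{PDE} with $u=g$ on $\partial\Omega$, under {\rm(A1)}, {\rm(A3)} and {\rm(A4)}. Let $0\leq\beta<1$ and suppose $K:=1+[u]_{\beta;\Omega}<\infty$. Then
\[
[u]_{1;\Omega}\leq
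\begin{cases}
CK^{\frac{\alpha}{\alpha-(q-p)(1-\beta)}}&\text{if }q-p<\frac\alpha{1-\beta},\\
e^{CK}&\text{if }\beta=0\text{ and }q-p=\alpha,
\end{cases}
\]
where $C$ depends also on $\Omega$ and $\norm g_{C^{1,\alpha}}$. If $n=2$, assumption {\rm(A3)} is not needed.
\end{thm}

\begin{rmk}
We add some comments on these statements.
\begin{enumerate}
\item The solution in Theorem \ref{Main2} has smooth boundary values, so the gap conditions in Theorem \ref{Main4} are also sharp for $n\geq3$. The constant $\Lambda_0$ depends on $\beta$. Sharpness always refers to conditions on the exponents that are valid for all $\lambda$ and $\Lambda$.
\item By Proposition \ref{further}, the power of $K$ in Theorem \ref{Main1}(i) is optimal for $n\geq4$ and $\beta>0$. The same proposition shows that (A2) cannot be dropped from Theorem \ref{Main1}.
\item One quantitative question is left open. If $n\geq3$ and $q-p=\alpha=\tau$, solutions are locally Lipschitz by Theorem \ref{Main1}(ii), but our interior bound depends on their modulus of continuity. We do not know whether the oscillation alone suffices. Under the hypotheses of \cite{BK} this concerns only $q-p=\alpha=1$.
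\item Sen and Siltakoski \cite{SS} used a modulus of continuity to reach the endpoint $q=p+1$ for parabolic double phase equations in divergence form with a Lipschitz coefficient. Theorem \ref{Main1}(ii) rests on the same idea.
\item Planar gradient estimates with measurable coefficients are classical in the uniformly elliptic case; see \cite[Chapter 12]{GT}. The threshold $2$ for the growth of the ellipticity ratio appears in the work of Ladyzhenskaya and Ural'tseva \cite{LU}, under conditions on the derivatives of the coefficients. De Filippis \cite{DF} showed that it is sharp even for autonomous variational equations, and her examples have the same H\"older exponent as our second planar example.
\end{enumerate}
\end{rmk}

As in \cite{BK}, the estimates are proved by the method of Ishii and Lions \cite{IL}, with three changes. First, we localize with $|x-x_0|^2|x-y|^\beta$ rather than $|x-x_0|^2$. The two gradients then differ by $O(|x-y|^\beta)$ rather than $O(|x-y|^{\beta/2})$, which removes the first term of the minimum in \eqref{old}. Second, at the endpoint we use a logarithmic modulus, modelled on the classical boundary barriers of \cite[Chapter 14]{GT}. Third, in the plane one of the two matrices given by the Ishii--Lions lemma is semidefinite, so the equations at the two points never have to be compared. This is in the spirit of the doubling arguments of Kruzhkov \cite{Kr} and Tersenov \cite{Te}, which require no smoothness of the coefficients.

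The counterexample for $n\geq3$ is based on Safonov's discovery \cite{Saf} that uniformly elliptic equations with measurable coefficients in $\R^3$ have solutions homogeneous of any degree $\beta\in(0,1)$. We give a short construction of such functions in all dimensions $n\geq3$, and observe that they solve \eqref{dpex} with a H\"older continuous coefficient.

Section \ref{sec2} contains the notation and the basic inequality at a doubled maximum. The interior estimates are proved in Section \ref{sec3}, the global estimates in Section \ref{sec4}, and the counterexamples in Section \ref{sec5}.

\section{Notations and Preliminaries}\label{sec2}

We set $\gamma:=q-p$. For $M$ in the space $S(n)$ of symmetric matrices, $\norm M$ is the operator norm and $M[h]:=\langle Mh,h\rangle$. In terms of the eigenvalues $e_i$ of $M$,
\[
\M^+_{\lambda,\Lambda}(M)=\Lambda\sum_{e_i>0}e_i+\lambda\sum_{e_i<0}e_i,\qquad \M^-_{\lambda,\Lambda}(M)=-\M^+_{\lambda,\Lambda}(-M).
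\]
The operator $\M^+_{\lambda,\Lambda}$ is subadditive. Viscosity solutions and the closed semijets $\overline{\mathcal J}^{2,\pm}$ are defined as in \cite{CIL}, with subsolutions satisfying $F\geq f$. In the regularity theorems the equation is tested only at gradients of length greater than $C_0$.

For $R\leq1$, the function $u(x_0+Rx)/R$ solves an equation satisfying the same assumptions as the equation for $u$. Hence the last assertion of Theorem \ref{Main1} follows from (i) and (ii) with $\beta=0$.

We use the Ishii--Lions lemma in the following form \cite[Theorem 3.2]{CIL}.

\begin{lem}\label{sums}
Let $u_1,u_2$ be continuous and let $\Psi$ be $C^2$ near $(x,y)$. Suppose that $u_1(x')-u_2(y')-\Psi(x',y')$ has a local maximum at $(x,y)$, and let $\mathcal A\in S(2n)$ satisfy $\mathcal A\geq D^2\Psi(x,y)$. Then for each $\epsilon>0$ there are $X,Y\in S(n)$ with $(D_x\Psi,X)\in\overline{\mathcal J}^{2,+}u_1(x)$, $(-D_y\Psi,Y)\in\overline{\mathcal J}^{2,-}u_2(y)$ and
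\[
-\Big(\frac1\epsilon+\norm{\mathcal A}\Big)I\leq\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq \mathcal A+\epsilon \mathcal A^2 .
\]
\end{lem}

The cited statement has $\mathcal A=D^2\Psi(x,y)$. The general case follows by adding to $\Psi$ a nonnegative quadratic form centered at $(x,y)$.

\begin{lem}\label{key}
Let $u$ be a viscosity solution of \eqref{PDE}. Let $x,y\in\Omega$ with $0<\delta:=|x-y|\leq1$, and put $e=(x-y)/\delta$. Suppose that $u(x')-u(y')-\Phi(x',y')$ has a local maximum at $(x,y)$, where $\Phi$ is $C^2$ near $(x,y)$ and satisfies at this point
\[
D_x\Phi=\psi e+\xi,\qquad -D_y\Phi=\psi e,\qquad D^2\Phi[(h,k)]\leq Z[h-k]+\rho|h|^2\quad(h,k\in\R^n).
\]
Here $Z=\frac\psi\delta\big(I-(1+\theta)e\otimes e\big)$, and we assume $\psi>2C_0$, $|\xi|\leq\psi/2$, $0\leq\rho\leq\psi$ and $0<\theta\leq1$.
\begin{enumerate}
\item[(a)] Under {\rm(A1)--(A4)} we have $\theta\leq C\psi^\gamma\big(\delta^\alpha+(|\xi|/\psi)^\tau\big)$. If $\xi=0$, {\rm(A2)} is not needed.
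\item[(b)] If $n=2$, under {\rm(A1)} and {\rm(A4)}$_\sigma$ we have $\theta\leq C\delta\big(\psi^\sigma+\rho\psi^{\gamma-1}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{sums} with
\[
u_1=u-\tfrac\rho2|\cdot-x|^2,\quad u_2=u,\quad \Psi=\Phi-\tfrac\rho2|x'-x|^2,\quad \mathcal A=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix},\quad\epsilon=\frac{\delta}{4\psi}.
\]
Put $z=\psi e$ and $w=z+\xi$, so that $\psi/2\leq|w|\leq3\psi/2$. We obtain $X,Y$ with
\begin{align}\label{visc}
F(X+\rho I,w,x)\geq f(x,w),\qquad F(Y,z,y)\leq f(y,z),
\end{align}
and
\begin{align}\label{mtx}
\norm X,\norm Y\leq\frac{6\psi}{\delta},\qquad X[h]-Y[k]\leq\tilde Z[h-k]\quad\text{for all }h,k,
\end{align}
where $\tilde Z=Z+2\epsilon Z^2$. Note that $\tilde Z[e]=\frac\psi\delta(-\theta+\frac{\theta^2}2)\leq-b$, where $b:=\frac{\theta\psi}{2\delta}$. Taking $(h,k)=(h,h)$, $(e,0)$ and $(0,e)$ in \eqref{mtx} gives
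\begin{align}\label{signs}
X\leq Y,\qquad X[e]\leq-b,\qquad Y[e]\geq b.
\end{align}

(a) By \eqref{visc} and (A4), $-C\psi^{q+1}\leq I_1+I_2+I_3$, where
\begin{align*}
I_1&=F(X+\rho I,w,x)-F(Y,w,x)\leq\M^+_w(X-Y)+\M_w^+(\rho I)\leq-c\psi^pb+C\psi^q\rho,\\
I_2&=F(Y,w,x)-F(Y,z,x)\leq C|\xi|^\tau\psi^{q-\tau}\,\psi/\delta,\\
I_3&=F(Y,z,x)-F(Y,z,y)\leq C\delta^\alpha\psi^q\,\psi/\delta.
\end{align*}
These bounds follow from (A1), (A2) and (A3) respectively, together with \eqref{mtx} and \eqref{signs}. Multiply by $\delta\psi^{-p-1}$ and use $\rho\leq\psi$ and $\delta\leq\delta^\alpha$ to obtain (a).

(b) We claim that $X\leq0$ or $Y\geq0$. Otherwise there are $h,k$ with $X[h]>0>Y[k]$. By \eqref{signs}, neither vector is parallel to $e$. Since $n=2$, we can multiply $k$ by a nonzero number so that $h-k$ is a multiple of $e$. Then $0<X[h]-Y[k]\leq\tilde Z[h-k]\leq0$, which is impossible.

By \eqref{visc}, (A1) and (A4)$_\sigma$,
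\[
\M^+_w(X+\rho I)\geq-C\psi^{p+1+\sigma},\qquad \M^-_z(Y)\leq C\psi^{p+1+\sigma}.
\]
If $X\leq0$, then $\M^+_w(X+\rho I)\leq-c\psi^pb+C\psi^q\rho$. If $Y\geq0$, then $\M^-_z(Y)\geq c\psi^pb$. In both cases $b\leq C(\psi^{1+\sigma}+\rho\psi^\gamma)$, which is (b).
\end{proof}

\section{The interior Lipschitz estimates}\label{sec3}

We prove Theorem \ref{Main1} and the estimates of Theorem \ref{Main3} together. In the setting of Theorem \ref{Main1} we put $s:=\gamma$. In the setting of Theorem \ref{Main3}, which we call the planar case, we keep $s=\max\{\sigma,\gamma/2\}$ and put $\alpha=\tau=1$.

\begin{lem}\label{loc}
Let $0\leq\beta<1$, $K\geq1$, $B:=\overline{B_{1/4}(x_0)}\subset B_1$ and $[u]_{\beta;B}\leq K$. Let $0<r\leq1/8$ and let $\phi\in C[0,r]\cap C^2(0,r]$ satisfy
\begin{align}\label{adm}
\phi(0)=0,\qquad\phi(r)\geq Kr^\beta,\qquad\phi'\geq C_1K,\qquad0<\vartheta(t):=\frac{-t\phi''(t)}{\phi'(t)}\leq1,
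\end{align}
where $C_1=\max\{3C_0,\frac{512}{1-\beta}\}$. Then either
\begin{align}\label{good}
u(x_0)-u(y)\leq\phi(|x_0-y|)\quad\text{whenever }|x_0-y|\leq r,
\end{align}
or there are $x,y\in B$ with $0<\delta:=|x-y|<r$, and a number $\psi\geq\phi'(\delta)$, with the following properties. If $E:=u(x)-u(y)$ and $m:=\sqrt{K\delta^\beta E}$, then
\begin{gather}
\delta\psi\leq E\leq m\leq K\delta^\beta,\label{size}\\
\vartheta(\delta)\leq C\psi^s\big(\delta^\alpha+(m/\psi)^\tau\big)\leq C\psi^{s-\alpha}m^\alpha.\label{bad}
\end{gather}
Moreover, $\psi=\phi'(\delta)$ if $\beta=0$, and in the planar case
\begin{align}\label{bad2}
\vartheta(\delta)\leq C\delta\big(\psi^\sigma+K\psi^{\gamma-1}\big).
\end{align}
\end{lem}

\begin{proof}
Suppose that \eqref{good} fails. Define
\[
\eta(x)=64K|x-x_0|^2,\qquad\Phi(x,y)=\phi(|x-y|)+\eta(x)|x-y|^\beta,
\]
where the last factor is $1$ if $\beta=0$. The maximum of $u(x)-u(y)-\Phi(x,y)$ over $|x-x_0|\leq1/8$, $|x-y|\leq r$ is positive. At a maximum point $(x,y)$ we have $0\leq\Phi<E\leq K\delta^\beta$. This forces $0<\delta<r$ and $|x-x_0|<1/8$, so the maximum is a local one.

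The first derivatives of $\Phi$ have the form required in Lemma \ref{key}, with
\[
\psi=\phi'(\delta)+\beta\eta\delta^{\beta-1},\qquad\xi=\delta^\beta D\eta.
\]
Since $\phi$ is concave, $\delta\psi\leq\Phi<E$, and \eqref{size} follows. Since $|D\eta|^2=256K\eta$ and $\eta\delta^\beta\leq E$, we have $|\xi|\leq16m$.

Writing $\ell=\langle h-k,e\rangle$, we compute
\[
D^2\Phi[(h,k)]=\frac\psi\delta\big(|h-k|^2-\ell^2\big)+\big(\phi''-\beta(1-\beta)\eta\delta^{\beta-2}\big)\ell^2+2\beta\delta^{\beta-1}\langle D\eta,h\rangle\ell+128K\delta^\beta|h|^2 .
\]
By Young's inequality, the mixed term is at most
\[
\tfrac12\beta(1-\beta)\eta\delta^{\beta-2}\ell^2+\tfrac{512\beta}{1-\beta}K\delta^\beta|h|^2 .
\]
Thus the Hessian bound of Lemma \ref{key} holds with
\[
\theta=\tfrac{1-\beta}2\,\vartheta(\delta),\qquad\rho=\tfrac{512}{1-\beta}K\delta^\beta .
\]
The remaining hypotheses of that lemma follow from $\psi\geq C_1K$ and $m\leq K$.

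In the setting of Theorem \ref{Main1}, Lemma \ref{key}(a) gives the first inequality in \eqref{bad}. In the planar case, Lemma \ref{key}(b) gives \eqref{bad2}. It also shows that $\theta\leq C\delta\psi^s$ or $\theta\leq C\delta\rho\psi^{2s-1}$. In the latter case, since $\theta\leq1$,
\[
\theta\leq\sqrt\theta\leq C\psi^{s-1}\sqrt{\rho\,\delta\psi}\leq C\psi^{s}\,m/\psi .
\]
So the first inequality in \eqref{bad} holds in this case too. The second follows from $\delta\leq m/\psi\leq1$ and $\tau\geq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1} and of Theorem \ref{Main3}(i)--(iii)]
In each step we choose $\phi$ so that the second alternative of Lemma \ref{loc} is impossible. The constant $A$ is large and independent of $K$.

\emph{Step 1: proof of (i) for $\beta>0$.} Let $\kappa:=\alpha-s(1-\beta)>0$. We show, slightly more generally, that
\begin{align}\label{step1}
K\geq1,\quad [u]_{\beta;B_{3/4}}\leq K\quad\Longrightarrow\quad[u]_{1;B_{1/2}}\leq CK^{\alpha/\kappa}.
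\end{align}
Put
\[
L=AK^{\alpha/\kappa},\qquad r=(K/L)^{\frac1{1-\beta}},\qquad\nu=\min\{\alpha\beta,\kappa\},
\]
and define $\phi$ by $\phi(0)=0$ and $\phi'(t)=L(2-(t/r)^\nu)$. Then $L\leq\phi'\leq2L$, $Lr=Kr^\beta$ and $\frac\nu2(t/r)^\nu\leq\vartheta(t)\leq\nu$. Since $L\geq AK$, we have $r\leq1/8$ and \eqref{adm} for large $A$.

Suppose that \eqref{good} fails for some $x_0\in B_{1/2}$. By \eqref{size},
\[
L\leq\psi\leq L(\delta/r)^{\beta-1},\qquad m\leq Lr(\delta/r)^\beta.
\]
Insert these bounds in \eqref{bad}, using the lower bound for $\psi$ if $s\leq\alpha$ and the upper bound if $s>\alpha$. As $\alpha\beta-(s-\alpha)(1-\beta)=\kappa$, we get
\[
\tfrac\nu2(\delta/r)^\nu\leq CL^sr^\alpha(\delta/r)^\nu=CA^{-\frac\kappa{1-\beta}}(\delta/r)^\nu .
\]
This is false for large $A$. Hence $|u(x)-u(y)|\leq2L|x-y|$ for $x,y\in B_{1/2}$ with $|x-y|\leq r$. If $|x-y|>r$, then $K|x-y|^\beta\leq L|x-y|$. This proves \eqref{step1}.

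\emph{Step 2: proof of (i) for $\beta=0$.} Here $s<\alpha$. Put $L=AK^{\alpha/(\alpha-s)}$, $r=K/L$ and $\phi(t)=K\sqrt{t/r}$. Then $\phi'\geq L/2$ and $\vartheta=1/2$, so \eqref{adm} holds. If \eqref{good} fails for some $x_0\in B_{3/4}$, then \eqref{bad} gives
\[
1\leq CL^{s-\alpha}K^\alpha=CA^{s-\alpha},
\]
which is false for large $A$. Therefore $[u]_{1/2;B_{3/4}}\leq K/\sqrt r=\sqrt{KL}$. Now \eqref{step1} with $\beta=1/2$ yields
\[
[u]_{1;B_{1/2}}\leq C(KL)^{\frac{\alpha}{2\alpha-s}}\leq CK^{\frac\alpha{\alpha-s}}.
\]

\emph{Step 3: proof of (ii).} Here $s(1-\beta)=\alpha$, and in particular $s\geq\alpha$. Put $\beta'=(1+\beta)/2$ and $\phi(t)=Kr^\beta(t/r)^{\beta'}$. For small $r$, \eqref{adm} holds with $\vartheta=1-\beta'$, and $\omega_r:=\sup_{(0,r]}\omega\leq1$.

If \eqref{good} fails for some $x_0\in B_{3/4}$, then $E\leq\omega_r\delta^\beta$. Hence $\psi\leq\delta^{\beta-1}$ and $m\leq\sqrt{K\omega_r}\,\delta^\beta$, and \eqref{bad} gives
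\[
1\leq C(K\omega_r)^{\alpha/2}\delta^{\alpha\beta-(s-\alpha)(1-\beta)}=C(K\omega_r)^{\alpha/2}.
\]
This is false for small $r$. So $[u]_{\beta';B_{3/4}}\leq Kr^{\beta-\beta'}$. Since $s(1-\beta')=\alpha/2<\alpha$, we may apply \eqref{step1} with $\beta'$ in place of $\beta$.

\emph{Step 4: proof of (iii).} Here $\beta=0$ and $s=\alpha$. For $c_*\in(0,1]$ put
\[
\phi(t)=c_*\log\big(1+e^{K/c_*}\sqrt{t/r}\,\big).
\]
A direct computation gives, for $0<t\leq r$,
\[
\phi(r)\geq K,\qquad t\phi'(t)\leq c_*,\qquad\phi'(t)\geq\frac{c_*}{4r},\qquad\tfrac12\leq\vartheta(t)\leq1.
\]
Recall that $\psi=\phi'(\delta)$ in Lemma \ref{loc}.

For Theorem \ref{Main1} take $r=A^{-1}K^{-\tau/(\tau-\alpha)}$. Then \eqref{adm} holds if $c_*A$ is large. If \eqref{good} fails for some $x_0\in B_{3/4}$, the first inequality in \eqref{bad} gives
\[
1\leq C\big((\delta\psi)^\alpha+K^\tau\psi^{\alpha-\tau}\big)\leq C\big(c_*^\alpha+(c_*A)^{\alpha-\tau}\big).
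\]
This is false if we first choose $c_*$ small and then $A$ large.

For Theorem \ref{Main3} we have $\sigma\leq1$ and $\gamma\leq2$. Take $c_*=(AK)^{-1}$ and $r=(AK)^{-2}$, so that \eqref{adm} holds. If \eqref{good} fails for some $x_0\in B_{3/4}$, then \eqref{bad2} gives $1\leq CK\delta\psi\leq C/A$, which is false for large $A$.

In both cases $[u]_{1/2;B_{3/4}}\leq e^{K/c_*}r^{-1/2}$. This is at most $e^{CK}$ in the first case and $e^{CK^2}$ in the second. An application of \eqref{step1} with $\beta=1/2$ completes the proof.
\end{proof}

\section{The boundary and global Lipschitz estimates}\label{sec4}

A single function will serve both as the profile of a barrier and as a modulus of continuity.

\begin{lem}\label{profile}
Let $K\geq1$. Assume that $\kappa:=\alpha-\gamma(1-\beta)>0$, or that $\beta=0$ and $\gamma=\alpha$. For every $A\geq1$ there are $0<r\leq1/A$ and $\phi\in C^1[0,r]\cap C^2(0,r]$ with
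\begin{align}\label{prof}
\phi(0)=0,\qquad\phi'\geq A,\qquad\phi(r)\geq AKr^\beta,\qquad At^\alpha\phi'(t)^\gamma\leq\frac{-t\phi''(t)}{\phi'(t)}\leq1 .
\end{align}
Moreover, $\phi'(0)\leq C_AK^{\alpha/\kappa}$ in the first case and $\phi'(0)\leq e^{C_AK}$ in the second, with $C_A$ independent of $K$.
\end{lem}

\begin{proof}
In the first case take
\[
L=A'K^{\alpha/\kappa},\qquad r=(AK/L)^{\frac1{1-\beta}},\qquad \phi'(t)=L\big(2-(t/r)^\alpha\big).
\]
Then $\phi(r)\geq Lr=AKr^\beta$ and $\frac\alpha2(t/r)^\alpha\leq-t\phi''/\phi'\leq1$. Since $L^\gamma r^\alpha=A^{\alpha/(1-\beta)}(A')^{-\kappa/(1-\beta)}$, all the requirements hold when $A'$ is large in terms of $A$.

In the second case take
\[
r=A^{-1}(2A)^{-1/\alpha},\qquad r_0=r\exp\big(-(2A)^{1/\alpha}AK\big),\qquad\phi'(t)=\big(A(r_0^\alpha+t^\alpha)\big)^{-1/\alpha}.
\]
Then $-t\phi''/\phi'=t^\alpha/(r_0^\alpha+t^\alpha)=At^\alpha(\phi')^\alpha$. Also $\phi'\geq A$ and $\phi(r)\geq(2A)^{-1/\alpha}\log(r/r_0)=AK$.
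\end{proof}

\begin{proof}[Proof of Theorem \ref{Main4}]
Let $d$ be the distance to $\partial\Omega$. Whitney's extension operator \cite[Chapter VI]{St} (see also \cite{Li}) provides functions $g,\varrho\in C^{1,\alpha}(\R^n)$, smooth off $\partial\Omega$, with the following properties. The function $g$ extends the boundary datum. On $\partial\Omega$ we have $\varrho=0$, and $D\varrho$ is the inner unit normal. Finally, for some $d_0>0$, in $\Omega\cap\{d<d_0\}$,
\[
\tfrac12d\leq\varrho\leq2d,\qquad\tfrac12\leq|D\varrho|\leq2,\qquad\norm{D^2\varrho}+\norm{D^2g}\leq Cd^{\alpha-1}.
\]
Take $r$ and $\phi$ from Lemma \ref{profile}, with $A$ large. The constants $C,c$ below do not depend on $A$ or $K$.

We first estimate $u$ near the boundary. Let $S=\{x\in\Omega:d<d_0,\ \varrho<r\}$ and $w=g+\phi(\varrho)$. For large $A$ we have $C_0<\phi'/4\leq|Dw|\leq3\phi'$ in $S$. Also
\[
D^2w=\phi''D\varrho\otimes D\varrho+\phi'D^2\varrho+D^2g.
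\]
By (A1), (A4) and \eqref{prof},
\[
F(D^2w,Dw,x)-f(x,Dw)\leq c(\phi')^p\phi''+C(\phi')^{q+1}\varrho^{\alpha-1}\leq(C-cA)(\phi')^{q+1}\varrho^{\alpha-1}<0\quad\text{in }S.
\]
Hence $u-w$ has no local maximum in $S$. On $\partial\Omega$ we have $u=w$. On $\partial S\cap\Omega$ we have $\varrho=r$ and $|u-g|\leq CKr^\beta\leq\phi(r)$. So $u\leq w$ in $S$, and in the same way $u\geq g-\phi(\varrho)$. Since $\phi$ is concave and $\phi(t)\geq At$, it follows that
\begin{align}\label{bdry}
|u(x)-u(y)|\leq\phi(2|x-y|)+C|x-y|\leq3\phi(|x-y|)
\end{align}
for $x\in\overline\Omega$ and $y\in\partial\Omega$ with $|x-y|\leq r/4$.

Now suppose that $u(x)-u(y)-4\phi(|x-y|)$ has a positive maximum over $x,y\in\overline\Omega$ with $|x-y|\leq r/4$. At a maximum point, $\delta=|x-y|$ is positive. We have $\delta<r/4$ because $4\phi(r/4)\geq\phi(r)\geq Kr^\beta$, and $x,y\in\Omega$ by \eqref{bdry}. Apply Lemma \ref{key} with
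\[
\xi=0,\qquad\rho=0,\qquad\psi=4\phi'(\delta),\qquad\theta=-\delta\phi''(\delta)/\phi'(\delta),
\]
using part (b) with $\sigma=\gamma$ if $n=2$ and part (a) otherwise. We obtain
\[
A\delta^\alpha\phi'(\delta)^\gamma\leq\theta\leq C\delta^\alpha\phi'(\delta)^\gamma,
\]
which is false for large $A$.

Thus $|u(x)-u(y)|\leq4\phi'(0)|x-y|$ when $|x-y|\leq r/4$. The same bound holds when $|x-y|>r/4$, because $Kr^{\beta-1}\leq\phi(r)/r\leq\phi'(0)$. The bounds for $\phi'(0)$ in Lemma \ref{profile} finish the proof.
\end{proof}

\section{Counterexamples}\label{sec5}

We call a symmetric matrix \emph{indefinite} if it has both a positive and a negative eigenvalue. For $n=3$, the existence of homogeneous functions with indefinite Hessian is due to Safonov \cite{Saf}. We give a complete proof of the version we need.

\begin{lem}\label{hom}
Let $n\geq3$ and $0<\beta<1$. There is a sign-changing function $v\in C^\infty(\R^n\setminus\{0\})$, positively homogeneous of degree $\beta$, such that $Dv\neq0$ and $D^2v$ is indefinite at every $x\neq0$.
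\end{lem}

\begin{proof}
By homogeneity it suffices to check these properties on $|x|=1$. For small $\epsilon>0$ put
\[
\zeta(x)=\frac{x_n}{|x|}+\epsilon\,\frac{x_1^2-x_2^2}{|x|^2},\qquad W(x)=|x|\big(\zeta+\epsilon\zeta^2\big).
\]
The isometry which exchanges $x_1$ and $x_2$ and reverses $x_n$ changes $\zeta$ into $-\zeta$. For small $\epsilon$, the function $\zeta$ changes sign, and $|D\zeta|\geq1/2$ on $\{|x|=1,\ |\zeta|\leq1/4\}$.

\emph{Step 1: a convex direction for $W$.} Near the unit sphere we have, in the $C^2$ norm,
\[
W=x_n+\epsilon\,\frac{P(x)}{|x|}+O(\epsilon^2),\qquad P(x)=x_1^2-x_2^2+x_n^2 .
\]
Given $x$ with $|x|=1$, choose a unit vector $e\perp x$ in the $(x_1,x_n)$-plane. At $x+te$ the function $P/|x|$ equals $(P(x)+t^2)/\sqrt{1+t^2}$. Its second derivative at $t=0$ is $2-P(x)\geq1$. We can therefore fix $\epsilon$ so small that $D^2W(x)[e]\geq\epsilon/2$ for all $|x|=1$.

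\emph{Step 2: a $C^{1,1}$ example.} Let $k=\beta\epsilon/4$ and
\[
h_0(t)=\bar t\,(|\bar t|+k)^{\beta-1},\quad\text{where }\bar t=t+\epsilon t|t|.
\]
The function $h_0$ is odd, locally $C^{1,1}$ and smooth away from $0$, and $h_0'>0$. We claim that $v_0=|x|^\beta h_0(\zeta)$ has indefinite Hessian where $\zeta\neq0$. By symmetry we may assume $\zeta>0$. There $W>0$ and $v_0=H^\beta$, where
\[
H=\Theta(W,|x|),\qquad\Theta(t_1,t_2)=t_1^{1/\beta}(t_1+kt_2)^{1-1/\beta}.
\]
The function $\Theta$ is convex for $t_1,t_2>0$, being the perspective of $t^{1/\beta}$ composed with a linear map. Differentiating $\log\Theta$ gives
\[
\partial_1\Theta\geq\frac{\Theta}{t_1}>0,\qquad \partial_2\Theta\geq-\frac k\beta\,\frac\Theta{t_1}\geq-\frac k\beta\,\partial_1\Theta .
\]
Let $e$ be as in Step 1. The second derivative of $|x|$ in the direction $e$ is $1$, so
\[
D^2H[e]\geq\partial_1\Theta\,D^2W[e]+\partial_2\Theta\geq\partial_1\Theta\Big(\frac\epsilon2-\frac k\beta\Big)>0 .
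\]
As $H$ is homogeneous of degree one, $D^2H\,x=0$ and $\langle DH,x\rangle=H>0$. Hence the vector $e'=e-H^{-1}\langle DH,e\rangle x$ satisfies $\langle DH,e'\rangle=0$ and $D^2H[e']=D^2H[e]$. Therefore
\[
D^2v_0[e']=\beta H^{\beta-1}D^2H[e]>0,\qquad D^2v_0[x]=\beta(\beta-1)v_0<0,
\]
which proves the claim.

\emph{Step 3: smoothing.} Let $h_j$ be mollifications of $h_0$ by even kernels. They are odd and satisfy $h_j'>0$. They converge to $h_0$ in $C^1_{\rm loc}(\R)$ and in $C^2_{\rm loc}(\R\setminus\{0\})$, and $h_j''$ is locally bounded uniformly in $j$. Put $v_j=|x|^\beta h_j(\zeta)$.

Where $|x|=1$ and $|\zeta|\leq t_0\leq1/4$, the vector $\nu=D\zeta/|D\zeta|$ is orthogonal to $x$. Uniformly in large $j$ we have there
\[
|D^2v_j[x]|\leq Ct_0,\qquad|D^2v_j[\nu]|\leq C,\qquad|\langle D^2v_j\,x,\nu\rangle|=(1-\beta)h_j'(\zeta)|D\zeta|\geq c.
\]
For small $t_0$, the restriction of $D^2v_j$ to the span of $x$ and $\nu$ thus has negative determinant. On the compact set $\{|x|=1,\ |\zeta|\geq t_0\}$ we have $D^2v_j\to D^2v_0$ uniformly. So $v=v_j$ has indefinite Hessian everywhere if $j$ is large.

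Finally, $\langle Dv,x\rangle=\beta v\neq0$ where $\zeta\neq0$, and $\langle Dv,\nu\rangle>0$ where $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $v$ be given by Lemma \ref{hom}, and set $v(0)=0$. By compactness of the sphere, there is $\Lambda_0>1$ such that $\M^\pm:=\M^\pm_{1,\Lambda_0}$ satisfy $\M^+(D^2v)>0>\M^-(D^2v)$ away from the origin. The function
\begin{align}\label{bdef}
b=-\frac{\M^+(D^2v)}{\M^-(D^2v)}
\end{align}
is positive, homogeneous of degree $0$ and locally Lipschitz in $\R^n\setminus\{0\}$.

Put $a=b\,|Dv|^{-\gamma}$ and $a(0)=0$. Then $a$ is Lipschitz on the unit sphere and homogeneous of degree $\gamma(1-\beta)\geq\alpha$. Hence $a\in C^\alpha(\overline{B_1})$. By construction, $u=v$ solves \eqref{dpex} classically away from the origin.

Since $v$ changes sign and is homogeneous of degree $\beta<1$, no $C^2$ function touches it at the origin from above or from below. So $v$ is a viscosity solution in $B_1$. By homogeneity, it is $C^\beta$ and has no larger H\"older exponent at the origin.
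\end{proof}

Equation \eqref{dpex} satisfies (A1)--(A4) with $\tau=1$ and $C_0=1$.

\begin{proof}[Proof of the converse in Theorem \ref{Main3}]
Both functions below are $C^\beta$ and have infinite slope across the line $\{x_1=0\}$. No $C^2$ function touches them on this line from either side, so it is enough to check the equations for $x_1\neq0$.

Suppose first that $\sigma\geq1/(1-\beta)$. Let $\mu(z)=(|z|/\beta)^{1/(1-\beta)}$ and $T(t)=\max\{-1,\min\{1,t\}\}$. The function $u=|x_1|^\beta\sgn x_1$ satisfies $\mu(Du)=|x_1|^{-1}$. Therefore
\[
|Du|^p\Delta u=-(1-\beta)|Du|^{p+1}\mu(Du)\,T\big(x_1\mu(Du)\big).
\]
This equation satisfies (A1)--(A3) and (A4)$_\sigma$.

Otherwise $\gamma\geq k:=2/(1-\beta)$. The function $u=e^{x_2}|x_1|^\beta\sgn x_1$ satisfies
\[
u_{11}=-\beta(1-\beta)x_1^{-2}u,\qquad u_{22}=u,\qquad |Du|^k=e^{kx_2}x_1^{-2}(\beta^2+x_1^2)^{k/2}.
\]
Therefore
\[
|Du|^pu_{11}+a(x)|Du|^{p+k}u_{22}=0,\qquad a(x)=\beta(1-\beta)e^{-kx_2}(\beta^2+x_1^2)^{-k/2}.
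\]
Since $a$ is smooth and positive and $p+k\leq q$, all the assumptions hold, with $f=0$.
\end{proof}

We end with the two further optimality statements announced in the introduction.

\begin{prop}\label{further}
Let $0<\beta<1$.
\begin{enumerate}
\item[(a)] If $n\geq6$, there is a continuous, uniformly elliptic equation $F(D^2u,Du)=0$ with a solution in $C^\beta(B_1)$ which is not locally Lipschitz. It satisfies {\rm(A1)}, {\rm(A3)} and {\rm(A4)} with $p=q=0$.
\item[(b)] Let $n\geq4$, $\gamma>0$ and $\kappa=\alpha-\gamma(1-\beta)>0$. For every large $K$ there is a smooth solution $u$ of an equation satisfying {\rm(A1)--(A4)}, with $\tau=1$ and constants independent of $K$, such that $[u]_{\beta;B_1}\leq CK$ and $[u]_{1;B_{1/2}}\geq cK^{\alpha/\kappa}$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat $n=6$ in (a) and $n=4$ in (b), since we can add the Laplacian in the remaining variables.

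(a) Write $x=(x',x'')\in\R^3\times\R^3$, split $z$ in the same way, and let $M',M''$ be the diagonal blocks of $M$. Take $v$ and $b$ on $\R^3$ as in \eqref{bdef}, with $v$ multiplied by a constant so that $|Dv(x')|\geq2|x'|^{\beta-1}$. Define
\begin{gather*}
\tilde b(z)=1+\big(b(z'')-1\big)\min\big\{1,|z''||z'|^{\frac1{1-\beta}}\big\},\\
F(M,z)=\M^+(M')+\tilde b(z)\M^-(M')+\tr M'',
\end{gather*}
with $\tilde b=1$ when $z''=0$. The function $\tilde b$ is continuous and lies between two positive constants, so $F$ is uniformly elliptic.

Let $u=v(x')+\langle x',x''\rangle$. In $B_1\cap\{x'\neq0\}$ we have $D_{x''}u=x'$ and $|D_{x'}u|\geq|x'|^{\beta-1}$. Hence $\tilde b(Du)=b(x')$ and $F(D^2u,Du)=0$ there. No $C^2$ function touches $u$ on $\{x'=0\}$, so $u$ is a viscosity solution.

(b) Choose a smooth $N>0$ such that $N=1$ on $[0,1]$, $N$ is a multiple of $t^{\beta-2}$ for $t\geq2$, and $\beta-2\leq tN'/N\leq0$. Put
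\[
V=(x_1^2+x_2^2-x_3^2-x_4^2)N(|x|).
\]
Then $|DV|\geq\beta|x|N$. For a unit vector $e\perp x$ in the $(x_1,x_2)$-plane we have $D^2V[e]\geq2N-|x||N'|\geq\beta N$. In the $(x_3,x_4)$-plane we similarly have $D^2V[e]\leq-\beta N$. Also $\norm{D^2V}\leq CN$ and $|D^3V|\leq CN/(1+|x|)$.

Define $b$ by \eqref{bdef} with $V$ in place of $v$ and $\Lambda_0$ large. Then $c\leq b\leq C$ and $|Db|\leq C/(1+|x|)$. Moreover $b=1$ in $B_1$, where $V$ is harmonic.

Let $r=K^{-\gamma/\kappa}$ and $u=Kr^\beta V(x/r)$. Then
\[
[u]_{\beta;B_1}\leq CK,\qquad [u]_{1;B_{1/2}}\geq cKr^{\beta-1}=cK^{\alpha/\kappa},
\]
and $|Du|\geq c_0K|x|^{\beta-1}$ for $|x|\geq r$, with $c_0>0$ independent of $K$. Set
\begin{gather*}
\chi(x,z)=\min\Big\{1,\Big(\frac{|z|(r+|x|)^{1-\beta}}{c_0K}\Big)^\gamma\Big\},\qquad \tilde b(x,z)=1+\big(b(x/r)-1\big)\chi(x,z),\\
F(M,z,x)=(1+|z|)^p\big(\M^+(M)+\tilde b(x,z)\M^-(M)\big).
\end{gather*}
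Then $\tilde b(x,Du)=b(x/r)$ everywhere, so $F(D^2u,Du,x)=0$. Assumptions (A1), (A2) and (A4) hold because $c\leq\tilde b\leq C$ and $|D_z\chi|\leq\gamma/|z|$.

To check (A3), let $|y|\leq|x|$. Then $|b(x/r)-b(y/r)|\leq C|x-y|^\alpha(r+|y|)^{-\alpha}$, and hence
\begin{align*}
|\tilde b(x,z)-\tilde b(y,z)|&\leq C|\chi(x,z)-\chi(y,z)|+|b(x/r)-b(y/r)|\,\chi(y,z)\\
&\leq C|z|^\gamma K^{-\gamma}(r+|y|)^{-\kappa}|x-y|^\alpha\leq C|z|^\gamma|x-y|^\alpha .
\end{align*}
The last inequality uses $r^{-\kappa}=K^\gamma$.
\end{proof}

\end{document}
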